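\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fy}{\mathfrak{y}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Sums of products along lattice paths]{Limit theorems for noncommutative \\ sums of products along lattice paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z_{m,n}$ be a noncommutative sum, over the monotone paths in a rectangle, of products of free copies of a positive random variable with finite variance. Its extreme cases are the free additive and the free multiplicative convolution powers. We find the scaling limit of sums of free copies of $Z_{m,n}$. When both sides of the rectangle grow, the limit is freely infinitely divisible and its $R$--transform is the polylogarithm $\Li_{3/2}$, which replaces the Lambert function in the theorem of Sakuma and Yoshida. We realize these limit theorems by products of triangular Gaussian matrices, which answers their question, and we show that this model is determinantal. As a consequence we obtain the exact law of a directed polymer with Wishart matrices as weights, and we prove that the logarithms of its eigenvalues converge to the top points of the Airy process.
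\end{abstract}

\maketitle

\section{Introduction}

Sums and products of independent positive random variables are the two extreme cases of one construction. Given i.i.d.\ weights $w_{t,i}$, $0\le t\le m$, $1\le i\le n$, put
\begin{equation}\label{paths}
Z_{m,n}=\sum_{1\le i_0\le\dots\le i_m\le n} w_{0,i_0}w_{1,i_1}\cdots w_{m,i_m}.
\end{equation}
The sum runs over $\cN=\binom{m+n}{m+1}$ monotone paths. For $m=0$ it leads to the normal law, and for $n=1$ to the lognormal law. When $m$ and $n$ both grow, different terms share factors, and $Z_{m,n}$ is the partition function of a directed polymer. For gamma weights, Tracy--Widom fluctuations of $\log Z_{m,n}$ were found in \cite{CSS,OO}. The crossover from the normal law to the Tracy--Widom law is described by the Kardar--Parisi--Zhang (KPZ) equation \cite{ACQ,SS}.

In free probability, a limit theorem involving both operations was proved by Sakuma and Yoshida \cite{SY}. If $\rho$ is a law on $[0,\infty)$ with mean $1$ and variance $\gamma$, then $(\rho^{\boxtimes m})^{\boxplus m}$, dilated by $1/m$, converges to a freely infinitely divisible law $\fy_\gamma$. Its free cumulants are $(\gamma k)^{k-1}/k!$, so its $R$--transform is a Lambert $W$ function. They pointed out that similar numbers, $k^k/(k+1)!$, are the moments which Dykema and Haagerup \cite{DH} had obtained from triangular Gaussian matrices, and they asked for a random matrix model of their theorem. Their proof uses the $R$ and $S$--transforms, and so it requires that no two products share a factor.

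We shall treat products which do share factors. The sum \eqref{paths} satisfies a recursion which makes sense for positive operators:
\begin{equation}\label{rec}
Z_{t,i}=Z_{t,i-1}+\sqrt{Z_{t-1,i}}\;w_{t,i}\,\sqrt{Z_{t-1,i}},\qquad Z_{t,0}=0,\quad Z_{-1,i}=1 .
\end{equation}
If the weights are free with law $\rho$, then $Z_{0,n}$ has law $\rho^{\boxplus n}$ and $Z_{m,1}$ has law $\rho^{\boxtimes (m+1)}$. We obtain three results on \eqref{rec}.

The first is a free limit theorem for every $\rho$ with finite variance (Theorem \ref{free}). For $n=1$ it is the theorem of \cite{SY}. When $m=n\to\infty$, the normalized sum of about $\sqrt{\pi n}$ free copies of $Z_{m,n}$ converges to the law with
\[
R(z)=\frac1\gamma\Li_{3/2}(\gamma z)=\sum_{k\ge1}\frac{\gamma^{k-1}}{k^{3/2}}\,z^k .
\]
In place of the usual calculus of transforms we use an exact variational formula for the law of $Z_{m,n}$.

The second is an exact solution for matrix weights. Let the $w_{t,i}$ be independent $d\times d$ complex Wishart matrices with $N$ degrees of freedom. Then, in distribution,
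\begin{equation}\label{spec}
Z_{m,n}=\frac1N\sum_{i=1}^{nN}\lambda_i\,g_ig_i^*,
\end{equation}
where the $g_i$ are independent standard Gaussian vectors in $\C^d$ and the $\lambda_i$ are the squared singular values of a product of $m$ block triangular Gaussian matrices. We prove that the $\lambda_i$ form a determinantal process with an explicit kernel (Theorem \ref{exact}). This gives a random matrix model for the free limit theorem, in which the size and the number of the factors grow together (Theorem \ref{model}). It also shows that the sequences of \cite{SY} and \cite{DH} are two limits of one formula.

The third result, which we regard as the main one, concerns rectangles too large for the free approximation. Let $a_1>a_2>\cdots$ be the Airy point process. For fixed $N$ and $d$, the logarithms of the $d$ eigenvalues of $Z_{m,n}$ have a common centering, and on the scale $n^{1/3}$ they converge jointly to $(a_1,\dots,a_d)$. When $n$ is of order $N^2$, the normalized matrix $Z_{m,n}$ converges to
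\begin{equation}\label{cross}
\sum_{i\ge1}e^{\sigma a_i}g_ig_i^*
\end{equation}
with an explicit $\sigma>0$ (Theorem \ref{polymer}).

Let us compare these results with earlier work. Polymers with matrix weights were introduced by Arista, Bisi and O'Connell \cite{ABO}. Their stationary measures were studied in \cite{BO}, and a continuum version in \cite{KL}. A diagonal entry of our $Z_{m,n}$ is the scalar polymer of \cite{CSS,OO}, which governs the largest eigenvalue when $d$ is fixed. As far as we know, the joint fluctuations of the eigenvalues were not known in any of these models for $d\ge2$. For $d=1$, the law \eqref{cross} is the KPZ crossover law, in the form given by Borodin and Gorin \cite{BG}. Related identities between scalar models and determinantal measures, some of them signed, are in \cite{Bo18,CC}. In \eqref{spec}, the determinantal points are the eigenvalues of a matrix from which the polymer itself is built.

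The two boundary cases of Theorem \ref{exact} are known: see \cite{AKW} for $n=1$, and \cite{Ch,FW} for $m=1$. The limiting moments for $m=1$ are in \cite{CLM}. The use of the Gelfand--Naimark integral for matrix products is taken from \cite{KK}, and biorthogonal ensembles of derivative type, to which ours belongs, are studied in \cite{CZ}. Local statistics of a single long product, which is the case $n=1$, are the subject of \cite{ABK,LWW,Ahn}. An iterated limit leading from Gaussian products to the free lognormal law is given in \cite{LDNR}.

The plan is the following. Section 2 collects the tools. In Section 3 we solve the triangular model. In Section 4 we prove the free limit theorem and its random matrix version, and in Section 5 the convergence to the Airy process. Section 6 describes the free limit distributions.

\section{Preliminaries}

Let $\mathcal P_+$ be the set of probability measures on $[0,\infty)$, and let $D_c$ be the dilation by $c$. We write $R_\mu(z)=z\mathcal R_\mu(z)$ for the generating function of the free cumulants of $\mu$. The letters $c,C$ denote positive constants which may change from line to line, and $A\asymp B$ means $cB\le A\le CB$.

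\subsection{Analytic tools for free convolutions}

Let $\mu\in\mathcal P_+$, $\mu\ne\delta_0$, and $0<q<1-\mu(\{0\})$. The $S$--transform is given by
\begin{equation}\label{Sdef}
S_\mu(-q)=\frac{1-q}{q}\,t,\qquad\text{where } t>0 \text{ solves }\int\frac{tx}{1+tx}\,\mu(dx)=q .
\end{equation}
The following facts are in \cite{BV,Be,HM}.

\begin{prop}\label{Sfacts}
Let $\mu,\rho\in\mathcal P_+\setminus\{\delta_0\}$ have finite means.
\begin{enumerate}[{\rm (1)}]
\item $S_\mu(-q)$ is nondecreasing in $q$, and tends to the reciprocal of the mean of $\mu$ as $q\downarrow0$.
\item $(\mu\boxtimes\rho)(\{0\})=\max(\mu(\{0\}),\rho(\{0\}))$ and $S_{\mu\boxtimes\rho}=S_\mu S_\rho$.
\end{enumerate}
\end{prop}

Our free random variables are operators affiliated with a von Neumann algebra with a faithful normal tracial state $\tau$. We shall use that the Fuglede--Kadison determinant $\exp\tau(\log|a|)$ is multiplicative on the operators with $\tau(\log^+|a|)<\infty$, see \cite{HS}.

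\subsection{Convergence to freely infinitely divisible laws}

For $\mu\in\mathcal P_+$ with mean $1$ and $r>0$, we define a probability measure by
\[
\varsigma_{\mu,r}(dx)=r\,x\,D_{1/r}(\mu)(dx).
\]
The next statement is a special case of \cite[Theorem 3.4]{BP}.

\begin{prop}\label{BP}
Let $\mu_l\in\mathcal P_+$ have mean $1$, and let $r_l\to\infty$ be integers. If $\varsigma_{\mu_l,r_l}$ converges weakly to $\varsigma\in\mathcal P_+$, then $D_{1/r_l}(\mu_l^{\boxplus r_l})$ converges weakly to the $\boxplus$--infinitely divisible law with
\[
\mathcal R(z)=\int\frac{\varsigma(dx)}{1-xz}.
\]
\end{prop}

\subsection{Gaussian matrices}

A Gaussian matrix has i.i.d.\ centered complex Gaussian entries, and it is standard if their variance is $1$. We denote by $\Delta(\cdot)$ the Vandermonde determinant and by $\Delta_i(A)$ the $i$th leading principal minor of $A$, with $\Delta_0=1$. For $\alpha\in(0,\infty)^L$, let $P_\alpha$ be the law of the lower triangular $L\times L$ matrix $T$ with independent entries, standard Gaussian below the diagonal, such that $T_{ii}>0$ and $T_{ii}^2$ has the gamma law with shape $\alpha_i$.

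\begin{prop}\label{gauss}
\begin{enumerate}[{\rm (1)}]
\item A standard Gaussian $L\times L$ matrix equals $TU$, where $T$ has law $P_{(L,L-1,\dots,1)}$ and $U$ is an independent Haar unitary matrix.
\item The squared singular values of a product of $m$ independent standard Gaussian $L\times L$ matrices have a joint density proportional to
\[
\Delta(\lambda)\det[\phi_{l-1}(\lambda_j)]_{l,j=1}^L,\qquad\text{where }\int_0^\infty\lambda^{s-1}\phi_l(\lambda)\,d\lambda=s^l\,\Gamma(s)^m .
\]
\item Let $A$ be a unitarily invariant random matrix with distinct eigenvalues $\lambda_1,\dots,\lambda_L>0$. For distinct $s_1,\dots,s_L$,
\[
\E\prod_{i=1}^L\Bigl(\frac{\Delta_i(A)}{\Delta_{i-1}(A)}\Bigr)^{s_i-L+i}=c_L\,\frac{\det[\lambda_j^{s_i}]}{\Delta(s)\Delta(\lambda)},
\]
where $c_L$ depends only on $L$.
\item Let $B$ be a random positive matrix of any size, and let $G$ be an independent Gaussian matrix with $N$ columns and variance $1/N$. Suppose that $N\to\infty$ and $N^{-1}\Tr B^k\to\kappa_k\le C^k$ in probability for every $k\ge1$. Then the empirical eigenvalue distribution of $G^*BG$ converges weakly in probability to the law with free cumulants $\kappa_k$.
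\end{enumerate}
\end{prop}

Here (1) is the Bartlett decomposition, (2) is proved in \cite{AKW}, and (3) is the Gelfand--Naimark integral \cite{GN}. Part (4) is the genus expansion for compound Wishart matrices \cite{MS}. Indeed, given $B$, the mean of $N^{-1}\Tr(G^*BG)^k$ is the sum over noncrossing partitions of the products of the $N^{-1}\Tr B^j$, up to an error. This error and the conditional variance are bounded by $N^{-2}$ times a fixed polynomial in the $N^{-1}\Tr B^j$.

The Airy point process $a_1>a_2>\cdots$ is the determinantal process with kernel
\begin{equation}\label{airyker}
\frac1{(2\pi\ii)^2}\int_{1+\ii\R}du\int dv\;\frac{e^{u^3/3-ux}}{e^{v^3/3-vy}}\,\frac1{u-v},
\end{equation}
where $v$ runs upwards along the rays $\arg v=\pm2\pi/3$.

\section{Products of triangular random matrices}

\subsection{The model}

Fix $m,n,N,d\ge1$. From now on, Gaussian matrices have variance $1/N$ unless they are called standard. Let $X^{(t)}_{ij}$, $1\le t\le m$, $1\le j\le i\le n$, be independent $N\times N$ Gaussian matrices. Let $T_t$ be the block lower triangular matrix with blocks $X^{(t)}_{ij}$, and put
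\[
M=T_m\cdots T_1 .
\]
We denote the eigenvalues of $M^*M$ by $\lambda_1\ge\dots\ge\lambda_{nN}$. Take an independent $nN\times d$ Gaussian matrix $G$, with blocks $G_1,\dots,G_n$, and put
\[
Z=G^*M^*MG .
\]
When $d=N$, we take an independent copy $\widetilde G$ of $G$ and also consider
\begin{equation}\label{H}
H=\widetilde G^*MG=\sum_{1\le i_0\le\dots\le i_m\le n}\widetilde G_{i_m}^*X^{(m)}_{i_mi_{m-1}}\cdots X^{(1)}_{i_1i_0}G_{i_0}.
\end{equation}
This is a sum over paths of products of square Gaussian matrices.

\begin{prop}\label{coupling}
\begin{enumerate}[{\rm (1)}]
\item $Z$ has the law of the solution $Z_{m,n}$ of \eqref{rec} with weights $w_{t,i}=\xi_{t,i}^*\xi_{t,i}$, where the $\xi_{t,i}$ are independent $N\times d$ Gaussian matrices.
\item $Z=N^{-1}\sum_i\lambda_ig_ig_i^*$, where the $g_i$ are i.i.d.\ standard Gaussian vectors in $\C^d$, independent of $M$.
\end{enumerate}
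\end{prop}

\begin{proof}
Let $y_{t,1},\dots,y_{t,n}$ be the blocks of $T_t\cdots T_1G$, and put $Z_{t,i}=\sum_{j\le i}y_{t,j}^*y_{t,j}$. Then $Z=Z_{m,n}$ and $y_{0,i}=G_i$. For $t\ge1$ we have $y_{t,i}=\sum_{j\le i}X^{(t)}_{ij}y_{t-1,j}$. Given $G,T_1,\dots,T_{t-1}$, the matrices $y_{t,1},\dots,y_{t,n}$ are therefore independent, and $y_{t,i}$ has the law of $\xi_{t,i}\sqrt{Z_{t-1,i}}$. This proves (1). For (2), take $g_i=\sqrt N\,G^*v_i$, where $(v_i)$ is an orthonormal eigenbasis of $M^*M$.
\end{proof}

\subsection{The law of the singular values}

We put
\[
\Phi(u)=N^{-mu}\,\Gamma(u)^m\prod_{j=1}^N(u-j)^n,\qquad \varphi(\zeta)=\frac{(1+\zeta)^{m+n}}{\zeta^n}.
\]
The only poles of $1/\Phi$ are $1,\dots,N$.

\begin{thm}\label{exact}
\begin{enumerate}[{\rm (1)}]
\item The points $\log\lambda_i$ form a determinantal process on $\R$ with kernel
\[
K(x,y)=\frac1{(2\pi\ii)^2}\int_{u_0+\ii\R}du\oint_\Sigma dv\;\frac{\Phi(u)}{\Phi(v)}\,\frac{e^{vy-ux}}{u-v},
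\]
where $\Sigma$ winds once around each of $1,\dots,N$ and lies in $\{\re v<u_0\}$.
\item For $s>0$, with $\Sigma$ in $\{\re v>-s\}$,
\[
\E\sum_i\lambda_i^s=\frac1{2\pi\ii\,s}\oint_\Sigma\frac{\Phi(v+s)}{\Phi(v)}\,dv .
\]
\item For $k\in\N$, with a contour around all the poles,
\[
\frac1N\E\Tr(M^*M)^k=\frac1{2\pi\ii\,k}\oint\;\prod_{l=0}^{k-1}\varphi\Bigl(\zeta+\frac lN\Bigr)\,d\zeta .
\]
\end{enumerate}
\end{thm}

\begin{proof}
The factor $N^{-mu}$ accounts for the variance, so we omit it in Steps 1--3 and take standard entries. Put $L=nN$.

\underline{\bf Step 1} Apply Proposition \ref{gauss} (1) to the diagonal blocks of $T_m$. This gives $T_m=T_m'U$, where $U$ is block diagonal and unitary, and $T_m'$ has law $P_\alpha$ with
\begin{equation}\label{alpha}
\alpha=(N,\dots,1,\;N,\dots,1,\;\dots,\;N,\dots,1).
\end{equation}
The matrix $UT_{m-1}$ is independent of $T_m'$ and has the law of $T_{m-1}$, so we may repeat the argument. Hence $MM^*$ has the law of $QQ^*$, where $Q$ is a product of $m$ independent matrices of law $P_\alpha$.

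The same argument applies to full Gaussian matrices. Thus, if $\alpha$ is replaced by $\beta=(L,L-1,\dots,1)$, then $QQ^*$ is unitarily invariant and its eigenvalues have the density in Proposition \ref{gauss} (2).

\underline{\bf Step 2} Now let $\alpha\in(0,\infty)^L$ be any vector with distinct coordinates. The density $dP_\alpha/dP_\beta$ is proportional to $\chi(T)=\prod_iT_{ii}^{2(\alpha_i-\beta_i)}$, and $\chi$ is multiplicative on lower triangular matrices. So the law of $Q$ for $\alpha$ has, with respect to its law for $\beta$, a density proportional to
\[
\chi(Q)=\prod_i\Bigl(\frac{\Delta_i(QQ^*)}{\Delta_{i-1}(QQ^*)}\Bigr)^{\alpha_i-1-L+i}.
\]
We integrate out the eigenvectors by Proposition \ref{gauss} (3), with $s_i=\alpha_i-1$. The factor $\Delta(\lambda)$ cancels. The logarithms $x_j$ of the eigenvalues thus have a density proportional to
\[
\det[e^{\alpha_ix_j}]\;\det[\phi_{l-1}(e^{x_j})].
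\]

\underline{\bf Step 3} Put $\Phi_\alpha(u)=\Gamma(u)^m\prod_i(u-\alpha_i)$, and define $\psi_j$ by
\[
\int_\R e^{ux}\psi_j(x)\,dx=\frac{\Phi_\alpha(u)}{(u-\alpha_j)\Phi_\alpha'(\alpha_j)},\qquad\re u>0 .
\]
The $\psi_j$ are linear combinations of the functions $\phi_l(e^x)$, $l<L$, and $\int e^{\alpha_ix}\psi_j(x)dx=\delta_{ij}$. By the theory of biorthogonal ensembles \cite{Bo99}, the process is determinantal with kernel $\sum_j\psi_j(x)e^{\alpha_jy}$. Laplace inversion in $u$ and the residue theorem in $v$ turn this sum into the formula (1), with $\Phi_\alpha$ in place of $\Phi$. Moreover,
\[
\int e^{sx}\sum_j\psi_j(x)e^{\alpha_jx}\,dx=\sum_j\frac{\Phi_\alpha(\alpha_j+s)}{s\,\Phi_\alpha'(\alpha_j)},
\]
which is the formula (2).

The law $P_\alpha$ is continuous in $\alpha$ in total variation, and its moments are locally bounded in $\alpha$. The contour integrals are also continuous in $\alpha$, locally uniformly in $x,y$. So the formulas remain true for \eqref{alpha}, and we obtain (1) and (2).

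\underline{\bf Step 4} For $s=k\in\N$, the integrand in (2) is the rational function
\[
N^{-mk}\prod_{l=0}^{k-1}\frac{(v+l)^{m+n}}{(v-N+l)^n},
\]
whose poles are among $1,\dots,N$. The substitution $v=N(1+\zeta)$ gives (3).
\end{proof}

\begin{cor}\label{poisson}
Let the weights in \eqref{rec} be free, with the free Poisson law of parameter $1$. Then the free cumulants of $Z_{m,n}$ are
\[
p_k=\frac1k\binom{(m+n)k}{nk-1}.
\]
\end{cor}

\begin{proof}
Fix $m,n$ and let $d=N\to\infty$. The quantity $N^{-1}\Tr(M^*M)^k$ is the normalized trace of a polynomial in independent Gaussian matrices and their adjoints, so it converges in $L^1$ to a constant \cite{MS}. By Theorem \ref{exact} (3), this constant is the residue of $\varphi^k/k$ at $0$, which is $p_k$. By Proposition \ref{gauss} (4), the eigenvalue distribution of $Z$ tends to the law with free cumulants $p_k$.

On the other hand, the Wishart weights in Proposition \ref{coupling} are asymptotically free with the free Poisson law, and their norms are at most $5$ with probability tending to $1$. On a bounded interval, the square root is a uniform limit of polynomials. Hence the same eigenvalue distribution tends to the law of the free variable $Z_{m,n}$.
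\end{proof}

\subsection{Asymptotics of the moments}

In the free limit theorems we let $m\to\infty$ in one of two regimes, each with its own scale $\omega$ and constants $c_k$:
\begin{enumerate}[(a)]
\item $n$ is fixed, \ $\omega=m$, \ and $\displaystyle c_k=\frac{k^{nk-2}\,((n-1)!)^k}{(nk-1)!}$;
\item $n\to\infty$ with $n=O(m)$, \ $\displaystyle\omega=\sqrt{\frac{2\pi m^3}{n(m+n)}}$, \ and $c_k=k^{-3/2}$.
\end{enumerate}
In both regimes $\omega\asymp m/\sqrt n\to\infty$ and $c_k\le C^k$. Note that $p_1=\cN$.

\begin{lem}\label{mom}
Let $k\in\N$. In regimes {\rm (a)} and {\rm (b)} the following hold.
\begin{enumerate}[{\rm (1)}]
\item $p_k/\cN^k\sim c_k\,\omega^{k-1}$.
\item If $N/\omega\to\infty$, then $N^{-1}\E\Tr(M^*M)^k\sim p_k$.
\item $\Var(\Tr M^*M)\le\E\Tr(M^*M)^2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $\zeta_0=n/m$. In regime (a), $p_k\sim(mk)^{nk-1}/(k\,(nk-1)!)$. In regime (b), Stirling's formula gives $p_k\sim k^{-3/2}\varphi(\zeta_0)^k/\omega$. This proves (1). In both regimes it also shows that
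\begin{equation}\label{pk}
p_k\asymp\zeta_0\,n^{-1/2}\,\varphi(\zeta_0)^k .
\end{equation}

(2) In Theorem \ref{exact} (3) we use the circle $\zeta=\zeta_0e^{\ii t}$, $|t|\le\pi$. Let $0\le\varepsilon\le k/N$. The assumption gives $\varepsilon/\zeta_0=o(n^{-1/2})$. So the circle surrounds all the poles, and $\zeta+\varepsilon=\zeta_1e^{\ii t'}$ with $\zeta_1/\zeta_0=1+o(n^{-1/2})$ and $t'=t+o(n^{-1/2})$. Since
\begin{equation}\label{logder}
(\log\varphi)'(\zeta)=\frac{m(\zeta-\zeta_0)}{\zeta(1+\zeta)},
\end{equation}
we have $\varphi(\zeta_1)\sim\varphi(\zeta_0)$. Therefore
\[
|\varphi(\zeta+\varepsilon)|\le\varphi(\zeta_1)\exp\Bigl(-\frac{(m+n)\zeta_1(1-\cos t')}{(1+\zeta_1)^2}\Bigr)\le C\varphi(\zeta_0)\,e^{-cnt^2}.
\]
If $\sqrt n\,t$ stays bounded, then \eqref{logder} is $O(m/\sqrt n)=o(N)$ between $\zeta$ and $\zeta+\varepsilon$, so $\varphi(\zeta+\varepsilon)/\varphi(\zeta)\to1$. We apply dominated convergence in the variable $\sqrt n\,t$. It shows that replacing the integrand by $\varphi(\zeta)^k$ changes the integral by $o(\zeta_0n^{-1/2}\varphi(\zeta_0)^k)$. Now (2) follows from \eqref{pk}.

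(3) Give an index path $(j_0,\dots,j_m)$ the weight $\prod_t\E|(T_t)_{j_tj_{t-1}}|^2$. The total weight of all paths is $\E\Tr M^*M$. Let $e_2$ be the sum of the squared moduli of the $2\times2$ minors of $M$. Different minors of $T_t$ are orthogonal in $L^2$, and the squared $L^2$ norm of a minor is the permanent of the variances of its entries. By the Cauchy--Binet formula, $\E e_2$ is therefore the total weight of the unordered pairs of paths which never meet. Hence $2\E e_2\le(\E\Tr M^*M)^2$. Since $(\Tr M^*M)^2=\Tr(M^*M)^2+2e_2$, we obtain (3).
\end{proof}

\section{Free limit theorems and their random matrix model}

\subsection{A variational formula}

Let $\rho\in\mathcal P_+$ have mean $1$. Put
\[
L_\rho(p)=\int_0^p\log S_\rho(-q)\,dq\qquad\text{for }0\le p\le1-\rho(\{0\}),
\]
and $L_\rho=+\infty$ elsewhere. By Proposition \ref{Sfacts}, $L_\rho$ is nonnegative, convex and lower semicontinuous. Its Legendre transform
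\[
J_\rho(x)=\sup_p\,\{px-L_\rho(p)\}
\]
is finite and convex, and it vanishes for $x\le0$.

Part (1) of the next lemma is the Legendre dual of the multiplicativity of the $S$--transform; compare \cite{HM,JKM}. Part (2) is the expansion used in \cite{SY}.

\begin{lem}\label{onestep}
\begin{enumerate}[{\rm (1)}]
\item Let $A\ge1$ and $B\ge0$ be operators with finite traces, and let $w$ have law $\rho$ and be free from $\{A,B\}$. Then
\[
\tau\log\bigl(A+\sqrt B\,w\sqrt B\bigr)=\inf_{x\ge0}\bigl\{\tau\log(A+e^{-x}B)+J_\rho(x)\bigr\}.
\]
\item If $0<\Var(\rho)<\infty$, then $J_\rho(x)\sim x^2/(2\Var(\rho))$ as $x\downarrow0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may assume $B\ne0$. Let $\mu$ be the law of $\sqrt BA^{-1}\sqrt B$, and put $F_\mu(y)=\int\log(1+e^ys)\,\mu(ds)$. The determinant is multiplicative, and $bb^*$ has the same law as $b^*b$. Hence
\begin{align*}
\tau\log\bigl(A+\sqrt B\,w\sqrt B\bigr)&=\tau\log A+F_{\mu\boxtimes\rho}(0),\\
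\tau\log(A+e^{-x}B)&=\tau\log A+F_\mu(-x).
\end{align*}
The function $F_\mu$ is convex and tends to $0$ at $-\infty$. By \eqref{Sdef}, the inverse function of $F_\mu'$ is $\log\frac q{1-q}+\log S_\mu(-q)$. So its Legendre transform is
\[
F_\mu^*(p)=\int_0^p\Bigl(\log\frac q{1-q}+\log S_\mu(-q)\Bigr)dq
\]
on $[0,1-\mu(\{0\})]$, and $+\infty$ elsewhere. Proposition \ref{Sfacts} (2) now says that $F^*_{\mu\boxtimes\rho}=F_\mu^*+L_\rho$. The right side is also the Legendre transform of the finite convex function $y\mapsto\inf_x\{F_\mu(y-x)+J_\rho(x)\}$. This function therefore equals $F_{\mu\boxtimes\rho}$. Negative $x$ may be omitted, because $F_\mu$ is increasing and $J_\rho(x)=0$ for $x\le0$.

(2) Let $m_2$ be the second moment of $\rho$. Dominated convergence in \eqref{Sdef} gives $q=t-m_2t^2+o(t^2)$. Hence $S_\rho(-q)=1+\Var(\rho)q+o(q)$ and $L_\rho(p)\sim\Var(\rho)p^2/2$. The claim follows since $L_\rho$ is convex.
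\end{proof}

For an array $x=(x_{t,i})$ of real numbers, let $Z_{m,n}(x)$ be the number \eqref{paths} with $w_{t,i}=e^{-x_{t,i}}$.

\begin{prop}\label{var}
Let the weights in \eqref{rec} be free with law $\rho$. Then $\tau(Z_{m,n})=\cN$, and for every $s>0$,
\[
\tau\log(1+sZ_{m,n})=\inf_{x\ge0}\Bigl\{\log\bigl(1+sZ_{m,n}(x)\bigr)+\sum_{t,i}J_\rho(x_{t,i})\Bigr\}.
\]
\end{prop}

\begin{proof}
By freeness, $\tau(Z_{t,i})=\tau(Z_{t,i-1})+\tau(Z_{t-1,i})$, which gives the mean.

Order the sites $(t,i)$ lexicographically. Consider an operator $\beta_0+\sum_{u\le v}\beta_uZ_u$ with scalars $\beta_0\ge1$ and $\beta_u\ge0$, where $v=(t,i)$. By \eqref{rec} it equals $A+\sqrt B\,w_v\sqrt B$, where $B=\beta_vZ_{t-1,i}$, and where $A\ge1$ and $B$ depend only on the weights before $v$. Lemma \ref{onestep} replaces $w_v$ by a scalar $e^{-x_v}$, at the cost $J_\rho(x_v)$. The new operator $A+e^{-x_v}B$ has the same form, with the sum over $u<v$. We start from $1+sZ_{m,n}$ and repeat this step until every weight has been replaced.
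\end{proof}

\subsection{Limit theorems}

\begin{thm}\label{free}
Let $\rho\in\mathcal P_+$ have mean $1$ and $0<\Var(\rho)<\infty$. Let $\mu_{m,n}$ be the law of $Z_{m,n}/\cN$ for free weights with law $\rho$. In regime {\rm (a)} or {\rm (b)}, let $r$ be integers such that $\Var(\rho)\,\omega/r\to\gamma\in(0,\infty)$. Then
\[
D_{1/r}\bigl(\mu_{m,n}^{\boxplus r}\bigr)
\]
converges weakly to a compactly supported $\boxplus$--infinitely divisible law whose free cumulants are $\gamma^{k-1}c_k$.
\end{thm}

We denote the limit by $\fy_{n,\gamma}$ in regime (a) and by $\fy_{\infty,\gamma}$ in regime (b). In particular, $\fy_{1,\gamma}$ is the law $\fy_\gamma$ of \cite{SY}.

\begin{proof}
\underline{\bf Step 1} Fix $s>0$. For real $r>0$, put
\begin{align*}
\Lambda_{\rho,r}(s)&=r\,\tau\log\Bigl(1+\frac{sZ_{m,n}}{r\cN}\Bigr)=\int\frac{\log(1+sx)}x\,\varsigma_{\mu_{m,n},r}(dx),\\
\mathcal Q_r(s)&=\inf_{x\ge0}\Bigl\{\frac{sZ_{m,n}(x)}{\cN}+\frac r2\sum_vx_v^2\Bigr\}.
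\end{align*}
We claim that, uniformly in $m$ and $n$,
\begin{equation}\label{univ}
\Lambda_{\rho,r}(s)\sim\mathcal Q_{r/\Var(\rho)}(s)\qquad\text{as }r\to\infty .
\end{equation}
By Proposition \ref{var}, $\Lambda_{\rho,r}(s)$ is the infimum over $x\ge0$ of
\[
r\log\Bigl(1+\frac{sZ_{m,n}(x)}{r\cN}\Bigr)+r\sum_vJ_\rho(x_v).
\]
For $x\ge0$ we have $0\le-\partial Z_{m,n}(x)/\partial x_v\le Z_{m,n}(x)\le\cN$. So in both minimization problems the partial derivatives of the first term lie in $[-s,0]$.

By Lemma \ref{onestep} (2) and convexity, there are $\varepsilon_r\to0$ such that in both problems the second term increases in $x_v$ with slope at least $s$ when $x_v\ge\varepsilon_r$. Replacing $x_v$ by $\min(x_v,\varepsilon_r)$ thus increases neither functional, and both infima may be restricted to $0\le x_v\le\varepsilon_r$. On this set, the ratio of the first terms and the ratio of the second terms tend to $1$ uniformly. This proves \eqref{univ}.

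\underline{\bf Step 2} Let $\rho'$ be the free Poisson law of parameter $1$, whose variance is $1$. Let $\mu'_{m,n}$ be the corresponding law, and put $r'=r/\Var(\rho)$. By Corollary \ref{poisson} and the moment-cumulant formula,
\[
\int x^{k-1}\varsigma_{\mu'_{m,n},r'}(dx)=\sum_{P\in NC(k)}(r')^{1-|P|}\prod_{V\in P}\frac{p_{|V|}}{(r')^{|V|-1}\cN^{|V|}} .
\]
By Lemma \ref{mom} (1) this tends to $\gamma^{k-1}c_k$, since only the partition with one block survives. Hence $\varsigma_{\mu'_{m,n},r'}$ converges weakly to a compactly supported $\varsigma\in\mathcal P_+$ with these moments.

\underline{\bf Step 3} We apply \eqref{univ} to $\rho$ and to $\rho'$. It gives
\[
\lim\Lambda_{\rho,r}(s)=\lim\Lambda_{\rho',r'}(s)=\int\frac{\log(1+sx)}x\,\varsigma(dx)\qquad\text{for all }s>0 .
\]
The integrand is continuous on $[0,\infty)$ and vanishes at infinity. Thus every vague limit point of $\varsigma_{\mu_{m,n},r}$ has the same integrals as $\varsigma$. Differentiating in $s$, we see that it has the same Stieltjes transform, so it equals $\varsigma$. As $\varsigma$ is a probability measure, $\varsigma_{\mu_{m,n},r}\to\varsigma$ weakly. Proposition \ref{BP} completes the proof.
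\end{proof}

The same limits are obtained from matrices of finite size.

\begin{thm}\label{model}
In regime {\rm (a)} or {\rm (b)}, assume that $\omega/r\to\gamma\in(0,\infty)$, $d=N$ and $N/\omega\to\infty$. Let $Z^{(1)},\dots,Z^{(r)}$ be independent copies of $Z$. Then the empirical eigenvalue distribution of
\[
Y=\frac1{r\cN}\sum_{l=1}^rZ^{(l)}
\]
converges weakly in probability to $\fy_{n,\gamma}$ in regime {\rm (a)}, and to $\fy_{\infty,\gamma}$ in regime {\rm (b)}.
\end{thm}

\begin{proof}
Let $M_l$ be the copy of $M$ used in $Z^{(l)}$, and put $B_l=M_l^*M_l/(r\cN)$. Then $Y=\mathbf G^*B\mathbf G$, where $B=B_1\oplus\dots\oplus B_r$ and $\mathbf G$ is an independent Gaussian matrix with $N$ columns. The quantity $N^{-1}\Tr B^k$ is the average of $r$ independent copies of $\eta_k=(r/N)\Tr B_1^k$. By Lemma \ref{mom},
\[
\E\eta_k\to\gamma^{k-1}c_k,\qquad\Var\eta_1\le\frac rN\,\E\eta_2\to0 .
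\]
In particular $\eta_1$ is uniformly integrable along our sequence. For every $A>0$ we have $\eta_k\le A^{k-1}\eta_1+A^{-1}\eta_{k+1}$, so the same is true of each $\eta_k$. Since $r\to\infty$, the weak law of large numbers gives $N^{-1}\Tr B^k\to\gamma^{k-1}c_k$ in probability. Now apply Proposition \ref{gauss} (4).
\end{proof}

\begin{rem}
For $n=1$ we have $Z=P^*P$, where $P$ is a product of $m+1$ Gaussian matrices. So the limit theorem of \cite{SY} is realized by these matrices whenever $m\to\infty$ and $m=o(N)$. For $m\asymp n$ the condition is $n=o(N^2)$. The next section describes what happens beyond this range.
\end{rem}

\section{Limit theorems for the largest eigenvalues}

In this section $m,n\to\infty$ with $m/n$ in a compact subset of $(0,\infty)$. The integers $N$ and $d$ may depend on $n$ in any way, and all constants are independent of them.

\subsection{Expansion at the critical point}

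Put $q_p=n$ for $p=1,\dots,N$ and $q_p=-m$ for the integers $p\le0$. These are the orders of the zeros and the poles of $\Phi$, and
\[
(\log\Phi)''(w)=m\sum_{p\le0}\frac1{(w-p)^2}-n\sum_{p=1}^N\frac1{(w-p)^2}.
\]
After multiplication by $w^2$, this function increases on $(N,\infty)$ from $-\infty$ to $+\infty$. Let $\vartheta$ be its unique zero there. We define
\[
b=(\log\Phi)'(\vartheta),\qquad\sigma^3=\tfrac12(\log\Phi)'''(\vartheta),\qquad f(z)=\log\frac{\Phi(\vartheta+z)}{\Phi(\vartheta)}-bz .
\]
We also write $\theta=\vartheta-N$, $r_p=\vartheta-p$ and $h(w)=\re f(w-\vartheta)$.

\begin{lem}\label{local}
\begin{enumerate}[{\rm (1)}]
\item $\theta\asymp\vartheta\asymp N$ and $\sigma^3\asymp n/N^2$.
\item $f(z)=\frac13\sigma^3z^3\,(1+O(|z|/N))$ for $|z|\le\theta/2$, and $f(z)\le\frac13\sigma^3z^3$ for $z\ge0$.
\item For real $y$, we have $\re f(\ii y)\le0$ and $\re f((1+\ii y)/\sigma)\le C-c|y|$.
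\end{enumerate}
\end{lem}

\begin{proof}
Comparison with integrals gives
\[
\frac N{\theta\vartheta}\le\sum_{p=1}^Nr_p^{-2}\le\frac N{\theta^2},\qquad\frac1\vartheta\le\sum_{p\le0}r_p^{-2}\le\frac2\vartheta .
\]
Since $\sum_pq_pr_p^{-2}=0$, we get $\theta\ge nN/(2m)$ and $m\theta^2\le nN(\theta+N)$. Hence $\theta\asymp N$.

Put $V(s)=\sum_{r_p\le s}q_pr_p^{-2}$. The positive terms come first and the total sum is $0$. So $V\ge0$, and $V(s)\ge m/(s+1)$ for $s\ge\vartheta$. Using $\sum_p q_pr_p^{-2}=0$ again, we have
\begin{equation}\label{fprime}
f'(z)=\sum_pq_p\Bigl(\frac1{z+r_p}-\frac1{r_p}\Bigr)=\sum_p\frac{q_p\,z^2}{r_p^2(z+r_p)}=\int_\theta^\infty\Bigl(\frac z{z+s}\Bigr)^2V(s)\,ds .
\end{equation}
In particular $\sigma^3=\sum_p q_pr_p^{-3}=\int V(s)s^{-2}ds$. The sum is at most $nN/\theta^3$ and the integral is at least $cm/\vartheta^2$. This proves (1), and (2) follows from \eqref{fprime}.

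For $z=\xi+\ii\eta$ with $\xi\ge0$ and $\eta>0$, formula \eqref{fprime} gives
\[
-\frac\partial{\partial\eta}\re f(z)=\int_\theta^\infty\frac{2s\eta\,(|z|^2+\xi s)}{|z+s|^4}\,V(s)\,ds\ge0 .
\]
The case $\xi=0$ is the first claim of (3). Now let $\xi=1/\sigma$, which is $o(N)$. If $\eta\le N$, then $|z+s|\le Cs$, and the integral is at least $c\sigma^2\eta$. If $\eta\ge N$, take a constant $A$ with $AN\ge\vartheta$. The range $A\eta\le s\le2A\eta$ then contributes at least $cn\ge c\sigma$. Thus $\re f((1+\ii y)/\sigma)$ decreases in $y>0$ at a rate of at least $c\min(y,1)$. It is even in $y$, and it is at most $1/3$ at $y=0$.
\end{proof}

We do not construct an explicit descent contour for the variable $v$. The maximum principle provides one, for all $N$ and all directions $m/n$ at once.

\begin{lem}\label{contour}
There is a closed contour $\Sigma$ in $\{\re w\le\vartheta,\ |w|\le CN\}$ which winds once around each of $1,\dots,N$ and consists of two parts:
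\begin{enumerate}[{\rm (1)}]
\item the segments $w=\vartheta+te^{\pm2\pi\ii/3}$, $0\le t\le\varepsilon N$, on which $h\ge\sigma^3t^3/6$, where $\varepsilon>0$ is a constant;
\item a remainder of length at most $CN^2\log(2N)$, on which $h\ge cnN$.
\end{enumerate}
\end{lem}

\begin{proof}
For small $\varepsilon$, the inequality in (1) follows from Lemma \ref{local}. Let $w_1$ be the upper endpoint and $h_1=h(w_1)$. Then $h_1\ge cnN$.

\underline{\bf Step 1} Let $w=\xi+\ii\eta$, where $|w|\ge3N$ is a half-integer. On these circles, Stirling's formula and the reflection formula give
\[
\log|\Gamma(w)|=\xi\log|w|-\eta\arg w-\xi+O(\log|w|).
\]
The zeros of $\Phi$ contribute at most $nN\log(1+|w-\vartheta|/\theta)+nN|\xi-\vartheta|/\theta$ to $h(w)$. Hence
\[
\frac{h(w)}m\le\xi\log\frac{|w|}\vartheta-|\eta|\,|\arg w|+C|\xi|+CN\log\frac{|w|}N .
\]
If $|w|/N$ is a large enough constant, the right side is negative for all $\xi\le\vartheta$. Together with Lemma \ref{local} (3), this yields a domain
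\[
\Omega=\{\re w<\vartheta,\ |w|<A\},\qquad 2\vartheta\le A\le CN,
\]
on whose boundary $h\le0$.

\underline{\bf Step 2} Let $U$ be the component of $\{w\in\Omega:h(w)>h_1/2\}$ which contains $w_1$, where $h=+\infty$ at the poles of $\Phi$. On the boundary of $U$ we have $h=h_1/2$. If $U$ contained no pole, $h$ would be harmonic in $U$, contrary to the maximum principle. So there is a path in $U$ from $w_1$ to an integer $p\le0$.

\underline{\bf Step 3} We shorten this path. Let $|w|\le A+1$, and let $p\le N$ be the zero or pole nearest to $w$. The first sum in \eqref{fprime} gives
\[
f'(w-\vartheta)=\frac{q_p}{w-p}+O(n\log(2N)).
\]
Take $\delta=c/\log(2N)$ with a small constant $c$. In the discs of radius $\delta$, the function $h$ then increases along the radii around a zero, and it decreases along the radii around a pole. The point $w_1$ lies outside these discs. We push the path radially out of the discs around the zeros, which can only increase $h$. We stop it when it first reaches a disc around a pole.

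Within distance $\delta/2$ of the resulting path, $|\nabla h|\le Cn/\delta$. Since $h_1\ge cn$, there is $\delta'\asymp\delta$ such that $h\ge h_1/4$ on the $\delta'$--neighbourhood of the path. This neighbourhood lies in $\Omega$, because $h\le0$ on $\partial\Omega$. Take a square grid of mesh $\delta'/10$. Among the squares which meet the path, choose a chain without repetitions that joins its endpoints. This gives a polygonal path in the neighbourhood, of length at most $CN^2/\delta'$. We continue it radially to the pole.

\underline{\bf Step 4} Since $h(\overline w)=h(w)$, we may reflect the parts of the path below the real axis. Together with the segment $[\vartheta,w_1]$, we obtain a path in the closed upper half plane from $\vartheta$ to a point $p\le0$, which avoids $1,\dots,N$. Along it, $\arg(w-j)$ increases by $\pi$ for each $j=1,\dots,N$. We close it with its mirror image.
\end{proof}

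Put $x_i=(\log\lambda_i-b)/\sigma$. The next bound controls the points far from the edge.

\begin{lem}\label{tail}
For each $t>0$ there is $C_t$ such that $\E\sum_ie^{tx_i}\le C_t$ whenever $\sigma\ge t$.
\end{lem}

\begin{proof}
We use Theorem \ref{exact} (2) with $s=t/\sigma\le1$, on the circle with diameter $[0,\vartheta]$. The product formula for $\Gamma$ gives
\[
e^{-bs}\,\frac{\Phi(v+s)}{\Phi(v)}=e^{f(s)}\prod_p\Bigl(\frac{1+s/(v-p)}{1+s/r_p}\Bigr)^{q_p},
\]
and $f(s)\le t^3/3$. On the circle, a direct computation shows that
\[
\Bigl|1+\frac s{v-p}\Bigr|^2-\Bigl(1+\frac s{r_p}\Bigr)^2=\frac{s\,|v-\vartheta|^2}{\vartheta}\cdot\frac{s(r_p-p)-2p\,r_p}{r_p^2\,|v-p|^2}.
\]
This is nonpositive for $p\ge1$ and nonnegative for $p\le0$. So every factor of the product has modulus at most $1$. For $-2\vartheta\le p\le-\vartheta$, the difference is at least $cs|v-\vartheta|^2/\vartheta^3$. There are at least $\vartheta/2$ such $p$. Hence the modulus of the product is at most
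\[
\exp\bigl(-cms|v-\vartheta|^2/\vartheta^2\bigr)\le\exp\bigl(-ct\sigma^2|v-\vartheta|^2\bigr).
\]
Its integral over the circle is at most $C/(\sigma\sqrt t)$, and the prefactor is $1/s=\sigma/t$.
\end{proof}

\subsection{Limit theorems}

We begin with the product of triangular matrices. No condition on $N$ is needed.

\begin{thm}\label{airy}
For every $J\in\N$, $(x_1,\dots,x_J)\to(a_1,\dots,a_J)$ in distribution.
\end{thm}

\begin{proof}
In Theorem \ref{exact} (1), take $u_0=\vartheta+1/\sigma$ and the contour of Lemma \ref{contour}. After conjugation by $e^{\vartheta\sigma x}$, the kernel of the process $(x_i)$ is
\[
\widetilde K(x,y)=\frac1{(2\pi\ii)^2}\int_{1+\ii\R}du\oint_{\sigma(\Sigma-\vartheta)}dv\;\frac{e^{f(u/\sigma)-ux}}{e^{f(v/\sigma)-vy}}\,\frac1{u-v}.
\]
Here $\re v\le0$, so $|u-v|\ge1$. Fix $y_0>0$ and let $x,y\ge-y_0$. By Lemma \ref{local}, the numerator is bounded by $Ce^{-x-c|\im u|}$. On the two segments, the reciprocal of the denominator is bounded by $e^{-|v|^3/6+y_0|v|}$. The integral of its modulus over the remainder is at most
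\[
C\sigma N^2\log(2N)\,\exp(-cnN+Cy_0N\sigma).
\]
This tends to $0$, since $N\sigma\asymp(nN)^{1/3}$.

As $N\sigma\to\infty$, Lemma \ref{local} (2) gives $f(z/\sigma)\to z^3/3$ for each $z$. By dominated convergence, $\widetilde K$ tends to \eqref{airyker}, and $|\widetilde K(x,y)|\le Ce^{-x}$ for $x,y\ge-y_0$. By Hadamard's inequality, the $k$th correlation function is bounded on $[-y_0,\infty)^k$ by $k^{k/2}C^k\prod_i e^{-x_i}$. We may therefore pass to the limit in the Fredholm series for the joint generating function of the numbers of points in finitely many subintervals of $[-y_0,\infty)$, bounded or not. These numbers converge jointly in distribution, which proves the theorem.
\end{proof}

We now return to the polymer. Let $z_1\ge\dots\ge z_d$ be the eigenvalues of $Z$. By Proposition \ref{coupling}, $Z$ has the law of the solution of \eqref{rec} with Wishart weights.

\begin{thm}\label{polymer}
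\begin{enumerate}[{\rm (1)}]
\item Assume that $n/N^2\to\infty$, for instance that $N$ is fixed. If $J$ is fixed and $d\ge J$, then
\begin{equation}\label{limit}
\Bigl(\frac{\log(Nz_j/d)-b}\sigma\Bigr)_{j=1}^J\to(a_1,\dots,a_J)\quad\text{in distribution}.
\end{equation}
\item Assume that $\sigma\to\sigma_0\in(0,\infty)$. If $d$ is fixed, then
\[
Ne^{-b}Z\to\sum_{i\ge1}e^{\sigma_0a_i}g_ig_i^*\quad\text{in distribution},
\]
where the $g_i$ are i.i.d.\ standard Gaussian vectors in $\C^d$, independent of $(a_i)$. If $d\to\infty$, then \eqref{limit} holds for every $J$.
\item For $d=N$, both statements about \eqref{limit} remain true if the $z_j$ are replaced by the squared singular values of the sum of products \eqref{H}.
\end{enumerate}
\end{thm}

\begin{proof}
We use the representation $NZ=\sum_i\lambda_ig_ig_i^*$.

(1) Here $\sigma\to\infty$. Fix $j\le J$, and let $s_j$ be the smallest singular value of the $d\times j$ matrix $(g_1,\dots,g_j)$. The min-max principle gives
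\begin{equation}\label{minmax}
\lambda_js_j^2\le Nz_j\le\sum_{i\ge j}\lambda_i|g_i|^2 .
\end{equation}
The variables $d/s_j^2$, $d\ge j$, are tight. Given $M$, the mean of the right side is $d\sum_{i\ge j}\lambda_i$. For $\sigma\ge1$,
\[
\sum_{i\ge j}\frac{\lambda_i}{\lambda_j}=\sum_{i\ge j}e^{\sigma(x_i-x_j)}\le e^{-x_j}\sum_ie^{x_i},
\]
which is tight by Lemma \ref{tail} and Theorem \ref{airy}. Thus $\log(Nz_j/d)-\log\lambda_j$ is tight. We divide by $\sigma$ and apply Theorem \ref{airy}.

(2) Take $t=\sigma_0/2$. For every $I$ and large $n$,
\begin{equation}\label{rest}
\sum_{i>I}e^{\sigma x_i}\le e^{(\sigma-t)x_I}\sum_ie^{tx_i}.
\end{equation}
Since $a_I\to-\infty$, this tends to $0$ in probability when first $n\to\infty$ and then $I\to\infty$. Now
\[
\frac Nd\,e^{-b}Z=\sum_ie^{\sigma x_i}\,\frac{g_ig_i^*}d .
\]
The trace of the part with $i>I$ has the left side of \eqref{rest} as its conditional mean, so this part is negligible in norm. To the first $I$ terms we apply Theorem \ref{airy}. For fixed $d$ this gives the first claim; the limiting series converges because $\E\sum_i e^{ta_i}<\infty$ by Fatou's lemma. If $d\to\infty$, the vectors $g_1/\sqrt d,\dots,g_I/\sqrt d$ are asymptotically orthonormal, and Weyl's inequality gives \eqref{limit}.

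(3) The singular value decomposition of $M$ gives $H=N^{-1}\sum_i\sqrt{\lambda_i}\,\widetilde g_ig_i^*$, with two independent families of standard Gaussian vectors in $\C^N$. Given $M$, the squared Hilbert--Schmidt norm of the part with $i\ge j$ has mean $\sum_{i\ge j}\lambda_i$. This replaces the upper bound in (1) and the estimate of the remainder in (2). For the lower bound in (1), apply the first inequality of \eqref{minmax} twice: first to $MG$, and then to $\widetilde G^*(MG)$ with the $z_i$ in place of the $\lambda_i$. The rest of the proof is unchanged.
\end{proof}

\begin{rem}
As $N\to\infty$ we have $\theta\sim nN/m$ and
\[
\sigma^3\sim\frac{m^3}{2N^2n(m+n)}=\frac{\omega^2}{4\pi N^2}.
\]
So Theorem \ref{model}, Theorem \ref{polymer} (2) and Theorem \ref{polymer} (1) describe the three cases in which $\omega/N$ tends to $0$, to a positive number, and to $\infty$. For $d=1$, the limit in (2) has the Laplace transform $\E\prod_i(1+se^{\sigma_0a_i})^{-1}$. By \cite{BG}, this is the law of $e^{T/24}\mathcal Z(T,0)$, where $\mathcal Z$ solves the stochastic heat equation with Dirac initial data and $T=2\sigma_0^3$.
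\end{rem}

\section{The polylogarithm and infinite divisibility of the limit distributions}

\subsection{On the limit distributions in the free case}

As in \cite{SY}, we write the $\mathcal R$--transform of a compactly supported $\boxplus$--infinitely divisible law with mean $1$ as $1+\int\frac z{1-xz}\,\nu(dx)$, and we call $\nu$ its L\'evy measure.

\begin{thm}
\begin{enumerate}[{\rm (1)}]
\item The $R$--transform of $\fy_{\infty,\gamma}$ is $\gamma^{-1}\Li_{3/2}(\gamma z)$.
\item The L\'evy measure of $\fy_{\infty,\gamma}$ is
\[
\nu(dx)=\frac{2x}{\gamma\sqrt\pi}\,\sqrt{\log\frac\gamma x}\;1_{(0,\gamma)}(x)\,dx .
\]
\item For $n\in\N\cup\{\infty\}$ and $t>0$, we have $\fy_{n,\gamma}^{\boxplus t}=D_t(\fy_{n,\gamma/t})$.
\end{enumerate}
\end{thm}

\begin{proof}
Parts (1) and (3) are read off from the free cumulants $\gamma^{k-1}c_k$. For (2), the substitution $x=\gamma e^{-y}$ gives, for $k\ge2$,
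\[
\int x^{k-2}\,\nu(dx)=\frac{2\gamma^{k-1}}{\sqrt\pi}\int_0^\infty e^{-ky}\sqrt y\,dy=\frac{\gamma^{k-1}}{k^{3/2}}.\qedhere
\]
\end{proof}

\begin{rem}
The density $\sqrt y$ in this proof is, up to a constant, the asymptotic density of the Airy points at $-y$. The polylogarithm is also known in the scalar theory: $\Li_{5/2}$ gives the short time large deviations of the KPZ equation \cite{LMRS}. The minimization problem $\mathcal Q_r$ in the proof of Theorem \ref{free} is a discrete version of the variational problem for those deviations.
\end{rem}

\begin{rem}
Theorem \ref{exact} (3) explains the resemblance noticed in \cite{SY}. For $n=1$ and $1\ll m\ll N$, it yields the free cumulants $k^{k-1}/k!$ of $\fy_1$. Take instead $N=1$, fix $m$, and let $n\to\infty$. The substitution $\zeta=n\xi$ gives
\[
\frac1n\,\E\Tr\Bigl(\frac{M^*M}{n^m}\Bigr)^k\to\frac1{2\pi\ii\,k}\oint\xi^{mk}e^{k/\xi}\,d\xi=\frac{k^{mk}}{(mk+1)!}.
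\]
For $m=1$ these are the moments of Dykema and Haagerup \cite{DH}. For general $m$ they are the numbers which \'Sniady \cite{Sn} obtained for the $m$th power of the quasinilpotent DT--operator. The two sequences thus belong to the two sides of the rectangle, and $k^{-3/2}$ belongs to the directions between them.
\end{rem}

\subsection{Concluding remark}

Theorem \ref{free} holds for all weights with finite variance, but our results for matrices of finite size use complex Gaussian entries. We have not treated real matrices or other distributions. We also expect \eqref{cross} to be the one point law of the complex matrix stochastic heat equation, in the sense of \cite{KL}, but we have not proved this. Is \eqref{cross} the limit of \eqref{rec} for all unitarily invariant weights with weak enough disorder?

\end{document}
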